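\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[thm]{Remark}
\newtheorem{examp}[thm]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\bA}{\mathbf A}
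\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\qq}{\mathfrak q}
\newcommand{\xx}{\mathfrak x}
\newcommand{\yy}{\mathfrak y}
\newcommand{\zz}{\mathfrak z}
\newcommand{\rhobar}{\overline\rho}
\newcommand{\Rsq}{R^{\square}_{\rhobar}}
\newcommand{\Rchi}{R^{\square,\chi}_{\rhobar}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}

\title{On the singularities of local Galois deformation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a $p$-adic field. We prove that the irreducible components of the framed deformation ring of a $d$-dimensional mod $p$ representation of $G_F$, and their special fibres, are singular only in codimension at least $2(d-1)[F:\Qp]$. This bound is optimal, and we decide exactly when these rings are factorial. We also extend the known results on normality and irreducible components from reductive groups to their parabolic subgroups.
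\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and finite extensions $F$ and $L$ of $\Qp$, with $L$ sufficiently large. Put $n=[F:\Qp]$, and write $\OO$, $\varpi$ and $k$ for the ring of integers of $L$, a uniformiser and the residue field. Let $\Rsq$ be the framed deformation ring of a continuous representation $\rhobar:G_F\to\GL_d(k)$.

B\"ockle, Iyengar and Pa\v{s}k\={u}nas \cite{BIP} proved that $\Rsq$ is an $\OO$-flat complete intersection of relative dimension $(n+1)d^2$. Its irreducible components $\Rchi$ are obtained by fixing the restriction $\chi$ of the determinant to $\mu_{p^\infty}(F)$, and $\Rchi$ and $\Rchi/\varpi$ are normal complete intersections. For a complete intersection, normality means that the singular locus has codimension at least $2$. Our first result gives the best possible bound.

\begin{thm}[Theorem \ref{codim}]\label{intro1}
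Let $d\ge2$. The singular loci of $\Rchi$ and $\Rchi/\varpi$ have codimension at least $2(d-1)[F:\Qp]$. For every $d$ and every $F$ containing $\zeta_p$, the special fibre attains this bound for some $\rhobar$.
\end{thm}

This lets us replace ``normal'' by ``factorial'' in all cases where that is true.

\begin{thm}[Theorem \ref{ufd}]\label{intro2}
The rings $\Rchi$ and $\Rchi/\varpi$ are factorial, unless $d=2$, $F=\Qp$ and some non-scalar matrix defines a homomorphism $\rhobar\to\rhobar(1)$. In that case neither ring is factorial.
\end{thm}

Factoriality is proved in \cite[Corollaries 4.23, 4.25]{BIP} if $n\ge4$ or if $n,d\ge3$, and it is decided there for absolutely irreducible $\rhobar$. The optimal hypotheses are left open in \cite[Remark 4.24]{BIP}. The best earlier bounds are due to Pa\v{s}k\={u}nas and Quast \cite{PQ}, who extended the results of \cite{BIP} to generalised reductive groups. They obtain codimension at least $n+1$ in general and at least $2n$ for $d\ge3$. These bounds do not grow with $d$ and do not give factoriality when $F=\Qp$.

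Our second main result concerns groups which are not reductive. Let $G$ be a generalised reductive group over $\OO$, that is, a smooth affine group scheme with $G^0$ reductive and $G/G^0$ finite. Let $P=N\rtimes M$ be the parabolic subgroup attached to a cocharacter $\lambda$ of $G$, where $M$ is the centraliser of $\lambda$. Let $\rhobar:G_F\to P(k)$ be continuous. We assume throughout that $\rhobar$ maps wild inertia into $G^0$, which is no condition if $G$ is connected. Write $R_P$ for the framed deformation ring of $\rhobar$, and $R_M$ for that of its projection $\rhobar_M$ to $M$.

\begin{thm}[Corollaries \ref{ci}, \ref{normal}, \ref{parGL}]\label{intro3}
The following hold.
\begin{enumerate}
\item $R_P[1/p]$ is normal, and $R_P$ is a reduced $\OO$-flat complete intersection of relative dimension $(n+1)\dim P$.
\item Suppose that the fundamental group of the derived group of $M^0$ is \'etale. Then $R_M\to R_P$ induces a bijection on irreducible components. Each component $R_P^\chi$ is normal, and $R_P^\chi/\varpi$ is regular in codimension $n-1$, hence normal if $F\ne\Qp$.
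\item If $G=\GL_d$ then $R_P^\chi$ and $R_P^\chi/\varpi$ are regular in codimension $2n-1$. They are always normal, and they are factorial if $F\ne\Qp$.
\end{enumerate}
\end{thm}

For $P=G$, parts (1) and (2) are contained in \cite{PQ}, with the same hypothesis on the fundamental group. For the Borel subgroup of $\GL_d$ the closest earlier work is that of Geraghty \cite{Ge} and Thorne \cite[Section 3]{Th}. Thorne determines the dimension and the components when $\rhobar$ is trivial and $n>d(d-1)/2+1$. The existence of lifts inside a parabolic subgroup is studied in \cite{EG}, \cite{Lin} and \cite{CDF}.

\begin{remar}
In part (2) the special fibre need not be normal when $F=\Qp$, and part (1) fails for general smooth affine groups; see Example \ref{counter}. We do not treat wildly ramified component groups, and we prove Theorems \ref{intro1} and \ref{intro2} only for $\GL_d$.
\end{remar}

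\subsection{Resonant loci}
All three theorems rest on one estimate. The map $\Spec R_P\to\Spec R_M$ is well behaved except where the cyclotomic character occurs in $\Lie N$. We call a weight of the centre of $M$ \emph{resonant} if this happens in the corresponding weight space. Theorem \ref{main} says that $s$ independent resonant weights can occur only in codimension at least $ns$.

To prove it we reduce to a Demushkin group and write its relation as a product of words $y^azy^{-1}z^{-1}$. A single word can have too many solutions in $P$, but the excess is at most the dimension of a Springer fibre. We solve for the word where this fibre is smallest. The smallness of the Grothendieck--Springer map then confines a generator in another word to a subvariety whose codimension pays for the excess. The field $\mathbb Q_2$ provides only one such word and needs a separate argument.

The equation $zyz^{-1}=y^a$ was used in this context by Iyengar \cite{Iy}, for trivial $\rhobar$ and $P=\GL_d$, together with the count of its solutions in \cite{He}.

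\subsection{Singular points}
At a singular point of $\Rchi/\varpi$ the representation either normalises a proper Levi subgroup, or lies in a parabolic subgroup and has a resonant weight. Counting dimensions in both cases gives Theorem \ref{intro1}. For Theorem \ref{intro3} we show that in codimension less than $2n$ the ring $R_P$ is cut out over $R_M$ by at most one equation, and we bound the rank of its quadratic part from below.

\subsection{Overview by section}
Section \ref{sec_conj} collects estimates on conjugacy classes. Section \ref{sec_dim} bounds the resonant loci, using the presentations in Appendix \ref{app}. Section \ref{sec_comp} treats normality and components of $R_P$. Section \ref{sec_GL} contains the results on $\GL_d$.

\subsection{Notation}
Let $\FF$ be an algebraic closure of $k$, $\varepsilon$ the cyclotomic character and $\omega$ its reduction. The dimension of a group scheme means its relative dimension.

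Let $R$ be a complete local Noetherian $\OO$-algebra with residue field $k$, let $V$ be a finite free $R$-module with a continuous $G_F$-action, and let $\xx\in\Spec R$. We define the cocycles and the cohomology of $V_\xx=V\otimes\kappa(\xx)$ by localising those of $V/\xx V$, and put $h^2=\dim H^2$. Duality and the Euler characteristic formula \cite[Chapters 4, 5]{Ne} give
\begin{equation}\label{euler}
h^2(V_\xx)=\dim\Hom_{G_F}(V_\xx,\varepsilon),\qquad
\dim Z^1(V_\xx)=(n+1)\dim V_\xx+h^2(V_\xx).
\end{equation}
We use the Jacobian criterion \cite[Section 30]{Ma} in the following form. If $R$ is $\OO$-flat and equidimensional of relative dimension $r$, then the fibre of $\Spec R\to\Spec\OO$ is regular at $\xx$ if and only if the continuous $\OO$-derivations $R\to\kappa(\xx)$ form a space of dimension $r$. For a framed deformation ring these derivations are the $1$-cocycles of the adjoint representation.

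We also use the following result.

\begin{thm}[{\cite[Theorems 1.1, 1.3]{PQ}}]\label{PQ}
For a generalised reductive group $M$, the ring $R_M$ is an $\OO$-flat complete intersection of relative dimension $(n+1)\dim M$, and $R_M[1/p]$ is normal. If the fundamental group of the derived group of $M^0$ is \'etale, then each irreducible component $R_M^\chi$ and its special fibre are complete intersections, regular in codimension $n$.
\end{thm}

\section{Conjugacy classes}\label{sec_conj}

In this section varieties and groups are reduced and defined over $\FF$. Let $G$ be a linear algebraic group such that $H=G^0$ is reductive. Let $Q\subset H$ be a parabolic subgroup and $q=\dim Q$. We write $\pi(g)$ for the characteristic polynomial of $g$ in a fixed faithful representation of $G$. Two facts will be used.
\begin{itemize}
\item[(F1)] Every automorphism of a linear algebraic group stabilises a Borel subgroup \cite[7.2]{St}.
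\item[(F2)] A linear algebraic group with reductive identity component has finitely many unipotent classes \cite{Lu}, \cite[I.4.1]{Sp}.
\end{itemize}

Let $\theta\in G$ normalise $Q$ and have order $e$, a power of $p$. The semisimple part of an element of $H\theta$ lies in $H$. By (F2), applied to its centraliser, each fibre of $\pi$ on $H\theta$ is a finite union of $H$-classes.

Choose a Borel subgroup $B\subset Q$ normalised by $\theta$. Put $T=B/R_u(B)$ and $r_\theta=\dim T^\theta$, and define $\tau:B\theta\to T$ by $g\mapsto g^e$. Then $\tau(bg)=\mathrm N(b)\tau(g)$ for $b\in B$, where $\mathrm N:T\to T$ is the norm of $\langle\theta\rangle$, with image $(T^\theta)^0$. Each of $\tau(g)$ and $\pi(g)$ determines the other up to finitely many choices. The function
\[ \beta(g)=\tfrac12\bigl(\dim Z_H(g)-r_\theta\bigr) \]
is upper semicontinuous on $H\theta$. We write $\beta(\Omega)$ for its generic value on an irreducible subset $\Omega$.

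The first lemma is the classical estimate of Steinberg \cite{St2} and Spaltenstein \cite{Sp}, in the form that we need.

\begin{lem}\label{springer}
The following hold.
\begin{enumerate}
\item For $g\in H\theta$, the variety $(H/Q)^g$ of conjugates of $Q$ normalised by $g$ has dimension at most $\beta(g)$.
\item If $\Omega\subset Q\theta$ is closed and irreducible, then
$\codim\Omega\ge\beta(\Omega)+r_\theta-\dim\pi(\Omega)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $C$ be the $H$-class of $g$ and $\cB=H/B$. The triples $(g',B_1,B_2)$ with $g'\in C$ and $B_1,B_2\in\cB^{g'}$ form a variety of dimension $\dim C+2\dim\cB^g$. Its fibre over $(B,B')$ lies in a coset of $B\cap B'$ and in finitely many fibres of $\tau$. As $B\cap B'$ surjects onto $T$, this fibre has dimension at most $\dim(B\cap B')-r_\theta$. There are finitely many $H$-orbits on $\cB^2$, so the variety of triples has dimension at most $\dim H-r_\theta$. Thus $\dim\cB^g\le\beta(g)$. The map $\cB^g\to(H/Q)^g$ is onto by (F1), which gives (1).

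Counting the pairs $(g',B_1)$ in two ways, we get
\[ \dim(C\cap B\theta)=\dim C+\dim\cB^g-\dim\cB\le\dim B-r_\theta-\beta(g). \]
Let $\Omega'\subset Q\theta$ be the closed set where $\beta\ge\beta(\Omega)$ and $\pi\in\overline{\pi(\Omega)}$. By the last inequality, the codimension of $\Omega'\cap B\theta$ in $B\theta$ satisfies the bound in (2). Every component of $\Omega'$ is stable under $Q$, so it meets $B\theta$ by (F1). In a smooth variety, codimension does not increase on intersecting with a smooth subvariety. Hence the bound holds for $\Omega'$, which contains $\Omega$.
\end{proof}

\begin{lem}\label{eigen}
Let $\bA$ be a torus in the centre of a Levi subgroup of $Q$, centralised by $\theta$. Let $V_1,\dots,V_s$ be representations of $Q\langle\theta\rangle$ on which $\bA$ acts through linearly independent characters. Let $\Omega\subset Q\theta$ be closed and irreducible, and suppose that its elements have the eigenvalue $1$ on every $V_l$. Then $\codim\Omega\ge\beta(\Omega)+s$.
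\end{lem}
\begin{proof}
An element of $\Omega$ is $Q$-conjugate to some $g\in B\theta$, and $\tau(g)$ is killed by a weight of each $V_l$. These weights are independent on $(T^\theta)^0$, which contains the image of $\bA$. So $\dim\pi(\Omega)\le r_\theta-s$, and Lemma \ref{springer} applies.
\end{proof}

\begin{lem}\label{sweep}
Let $A$ be an $H$-variety with $\dim A\le\dim H$, let $A'\subset A$ be closed and $Q$-stable, and let $a\in A'$. Let $f$ be the dimension at the point $Q$ of $\{hQ:h^{-1}a\in A'\}$. Then $\dim_aA'\le q+f$.
\end{lem}
\begin{proof}
Let $A''$ be a component of $A'$ through $a$. The variety $H\times^QA''$ is irreducible of dimension $\dim H-q+\dim A''$. The fibre of its map to $A$ has dimension at most $f$ at $(1,a)$. So $\dim H-q+\dim A''\le\dim H+f$.
\end{proof}

Put $w_a(y,z)=y^azy^{-1}z^{-1}$. If $a\ge2$ is an integer and $\pi(y^a)=\pi(y)$, then the $a$-th power map permutes the eigenvalues of $y$. There are then only finitely many possibilities for $\pi(y)$.

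\begin{lem}\label{handle}
Let $a\ge2$ be an integer, $\theta'\in G$, and $g:Y\to G$ a morphism of varieties. Let $Z\subset Q\theta\times Q\theta'\times Y$ be closed and irreducible. Suppose that $w_a(y,z)g=1$ on $Z$ and that $g=1$ at some point of $Z$. Let $\Omega$ and $Y'$ be the closures of the images of $Z$ in the first and last factor. Then
\[ \dim Z\le q+\beta(\Omega)+\dim Y'. \]
\end{lem}
\begin{proof}
Let $Z'$ be the closure of the image of $Z$ in $\Omega\times Y'$. The equation reads $zyz^{-1}=gy^a$, so it determines $z$ up to $Z_H(y)$. Hence $\dim Z\le\dim Z'+2\beta(\Omega)+r_\theta$. On $Z'$ we have $\pi(gy^a)=\pi(y)$. Therefore $Z'\to Y'$ has a non-empty fibre on which $\pi(y)$ takes finitely many values. By Lemma \ref{springer} this fibre has dimension at most $q-\beta(\Omega)-r_\theta$, and this bounds $\dim Z'-\dim Y'$.
\end{proof}

\begin{lem}\label{squares}
In the setting of Lemma \ref{eigen}, let $p=2$ and $\theta=1$. Suppose that the $V_l$ are weight spaces of $\bA$ in $\Lie R_u(Q)$, with $Q$ acting through its Levi subgroup. Then the general fibre of the map $x\mapsto x^2$ on $\Omega$ has dimension at most $2\codim\Omega-s$.
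\end{lem}
\begin{proof}
Let $x=x_sx_u$ be the Jordan decomposition of a general element of $\Omega$. Let $C$ be the derived group of $Z_H(x_s)^0$, let $m$ be its rank, and let $r$ be the rank of $H$. Then $\dim\pi(\Omega)\le r-m$, so
\[ \codim\Omega\ge\beta(x)+m,\qquad \dim Z_C(x_u)=2\beta(x)+m. \]
The roots of $C$ include roots restricting to the $s$ given characters of $\bA$, whereas the roots of the Levi subgroup of $Q$ are trivial on $\bA$. So the derived group $D$ of the parabolic subgroup $Q\cap C$ of $C$ has rank at most $m-s$.

A square root of $x^2$ in $Q$ has the form $x_sv$, where $v\in Q\cap C$ is unipotent and $v^2=x_u^2$. Then $a=x_u^{-1}v$ lies in $D$, and $x_uax_u^{-1}=a^{-1}$. Consider
\[ K=\{(a,u)\in C^2: uau^{-1}=a^{-1},\ \pi(a)\in\overline{\pi(D)}\}. \]
For each value of $\pi(a)$ there are finitely many classes of $a$, and $u$ lies in a coset of $Z_C(a)$. So $\dim K\le\dim C+m-s$. As $K$ is stable under $C$, its fibre over $u=x_u$ has dimension at most $\dim Z_C(x_u)+m-s=2\beta(x)+2m-s$.
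\end{proof}

\section{Bounding the resonant loci}\label{sec_dim}

We return to the setting of Theorem \ref{intro3}. We may assume that $G^0$ is split, that $G/G^0$ is constant and that $G_F$ surjects onto it. Let $\bA$ be the largest central torus of $M$. Decompose $\nn=\Lie N$ into weight spaces $\nn_\alpha$ for $\bA$, and let $P$ act on them through $M$. Every weight $\alpha$ is non-zero, because $\lambda$ takes values in $\bA$.

\begin{defi}
A weight $\alpha$ is \emph{resonant} at a point $\xx$ of $\Spec R_P$ if $\varepsilon^j$ is a Jordan--H\"older factor of $\nn_{\alpha,\xx}$ for some $1\le j\le p-1$.
\end{defi}

This is a closed condition. Indeed, by the density theorem $\varepsilon^j$ is a factor if and only if
\begin{equation}\label{res}
\det\Bigl(\sum_iT_i\bigl(\rho(\gamma_i)-\varepsilon^j(\gamma_i)\bigr)\Bigm|\nn_\alpha\Bigr)=0
\end{equation}
as a polynomial in the $T_i$, for every finite family $(\gamma_i)$ in $G_F$.

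Let $X=\Spec(R_P\widehat\otimes_\OO\FF)$. Let $X^s\subset X$ be the closed set of points with $s$ linearly independent resonant weights, so that $X^0=X$.

\begin{thm}\label{main}
For every $s\ge0$ we have $\dim X^s\le(n+1)\dim P-ns$.
\end{thm}

During the proof all groups are over $\FF$, and $G$ is any linear algebraic group with reductive identity component $H$. Put $Q=P^0$, $q=\dim Q$ and $\qq=\Lie Q$. Writing a lift as $c\rhobar$, we see that $X$ parameterises continuous cocycles $c$ with values in the formal group of $Q$. So $X$ depends only on $Q$ with its $G_F$-action.

\subsection{Reductions}

\begin{lem}\label{limit}
Let $\mu$ be a cocharacter of $Q$ such that $\rhobar_t=\mu(t)\rhobar\mu(t)^{-1}$ has a limit $\rhobar_0$ at $t=0$. Replacing $\rhobar$ by $\rhobar_0$ does not decrease $\dim X^s$.
\end{lem}
\begin{proof}
Fix $s$ independent weights and an exponent $j$ for each. Let $S_t$ be the quotient of the framed deformation ring of $\rhobar_t$ over $\FF$ by the corresponding equations \eqref{res}. Choose topological generators $\gamma_1,\dots,\gamma_m$ of $G_F$. Let $I$ be the ideal of $\mathbb A^1\times\{1\}$ in $\mathbb A^1\times Q^m$, with coordinates $(t,c_1,\dots,c_m)$.

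Modulo $I^l$ the elements $c_i\rhobar_t(\gamma_i)$ generate a finite group. So we may impose on them the relations of $G_F$ and then the equations \eqref{res}. The resulting ring is a finite $\FF[t]$-module whose fibre at $t$ is $S_t/\mm^l$. The fibres at $t\ne0$ are all isomorphic, so $\dim_\FF S_0/\mm^l\ge\dim_\FF S_1/\mm^l$ for every $l$. Hence $\dim S_0\ge\dim S_1$.
\end{proof}

Let $\Delta=\Gal(F(\zeta_p)/F)$.

\begin{lem}\label{red1}
It suffices to prove Theorem \ref{main} in the following case: $G=H\rtimes(\Delta\times\langle\theta\rangle)$, the element $\theta$ has $p$-power order, $\Delta$ and $\theta$ centralise $\lambda$, and $\rhobar$ is the product of the natural map to $\Delta$ and an unramified surjection onto $\langle\theta\rangle$.
\end{lem}
\begin{proof}
By Lemma \ref{limit} with $\mu=\lambda$, we may assume that $\rhobar$ takes values in $M$. The image of wild inertia is a unipotent subgroup of $M^0$. By \cite{BT} it lies in the unipotent radical of a parabolic subgroup of $M^0$ normalised by $\rhobar(G_F)$. The normaliser of this parabolic subgroup in $M$ lies in the parabolic subgroup attached to the sum $\mu$ of the coroots of the radical. Applying Lemma \ref{limit} to $\mu$, we may assume that $\rhobar$ is tame.

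The image $\mathcal G$ of $(\rhobar,\omega)$ is now of the form $K\rtimes\langle\theta\rangle$, where $K$ has order prime to $p$ and $\langle\theta\rangle$ is an unramified quotient of $p$-power order. Put $K'=K\cap\ker\omega$, so that $\mathcal G/K'=\Delta\times\langle\theta\rangle$. The group $H'=(H^{K'})^0$ is smooth and reductive, and $Q'=Q\cap H'$ is its parabolic subgroup attached to $\lambda$, with Lie algebra $\qq'=\qq^{K'}$. Let $X'\subset X$ be the subscheme of cocycles with values in $Q'$, and let $J$ be its ideal.

A functional on $J/\mm J$ defines a small extension of the ring of $X'$, and the universal cocycle over this extension gives an element of $Z^1(G_F,\qq/\qq')$. If that element vanishes, the cocycle has values in $Q'$ and the functional is zero. So $J$ is generated by $\dim Z^1(G_F,\qq/\qq')$ elements. This number is $(n+1)\dim\qq/\qq'$, because $K'$ has no coinvariants on $(\qq/\qq')(-1)$.

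The image of the universal lift over $X'$, taken together with $\omega$, contains $K'$, because $K'$ commutes with the pro-$p$ group in which the cocycle takes its values. So a factor $\omega^j$ of $\nn_\alpha$ occurs in $\nn_\alpha^{K'}$, and $X^s\cap X'\subset X'^s$. By Krull's theorem, $\dim X^s\le\dim X'^s+(n+1)(q-\dim Q')$.
\end{proof}

\begin{lem}\label{red2}
To prove Theorem \ref{main} for all fields containing $\zeta_p$, we may assume in addition that $\theta^p=1$ and that $\theta$ normalises a Borel subgroup of $Q$ and a maximal torus in it.
\end{lem}
\begin{proof}
Passing to the adjoint group of $H$ gives a map $X\to X_{\mathrm{ad}}$ which takes $X^s$ into $X^s_{\mathrm{ad}}$. Up to nilpotents, its closed fibre is the space of cocycles in the central torus of $H$. This has dimension $(n+1)\dim Z(H)$ by Theorem \ref{PQ}. So we may assume that $H$ is adjoint.

The bound is additive in products, so we may assume that $\theta$ permutes the simple factors $H_1,\dots,H_e$ transitively. Let $F_1/F$ be unramified of degree $e$ and $q_1=q/e$. Restriction to $G_{F_1}$ and projection to $H_1$ give a map $X\to X_1$. Each $\nn_\alpha$ is induced from $G_{F_1}$, so $X^s$ maps into $X_1^s$. By Shapiro's lemma the tangent space of the closed fibre has dimension $(e-1)q_1$. Since
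\[ (ne+1)q_1-nes+(e-1)q_1\le(n+1)q-ns, \]
we may assume that $H$ is simple.

By (F1), $\theta$ normalises a Borel subgroup of $M^0$. Apply Lemma \ref{limit} to the sum of its positive coroots. Then $\theta$ normalises a Borel subgroup of $Q$ and a maximal torus $T$ in it. The element $\theta^p$ acts trivially on the connected Dynkin diagram. So it acts on $H$ as an element of $T$ of $p$-power order, that is, trivially.
\end{proof}

\subsection{The case $\zeta_p\notin F$}
We are in the situation of Lemma \ref{red1}. All lifts factor through the group $D\rtimes\Delta$ of Lemma \ref{operators}, and we use the generators $z_i,y_i,t_l$ given there, with $1\le i\le n+1$. Put $H_0=(H^\Delta)^0$, $Q_0=Q\cap H_0$, $q_0=\dim Q_0$ and $\theta_i=\rhobar(z_i)\in\langle\theta\rangle$. The other generators lie in the kernel of $\rhobar$. In this subsection $\beta$ refers to $H_0$.

Let $X_i\subset X$ be the closed subscheme where $\rho|_\Delta=\rhobar|_\Delta$ and $\rho$ kills all $t_l$ and all $y_l$ with $l\ne i$. We count equations with small extensions, as in the proof of Lemma \ref{red1}. The first condition needs $\dim Z^1(\Delta,\qq)=q-q_0$ equations. After that, killing a generator with eigencharacter $\psi$ needs as many equations as the dimension of the $\psi$-eigenspace of $\qq$. We kill $n$ generators for each $\psi\ne1$. So $X_i$ is cut out by $(n+1)(q-q_0)$ equations.

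Let $Y\subset X_i$ be the subscheme where also $\rho(y_i)=1$. It does not depend on $i$, and it is the spectrum of the completed local ring of $\prod_lQ_0\theta_l$ at $(\theta_l)$.

Let $Z$ be a component of $X^s$, let $\zeta$ be a generic point of $Z\cap Y$, and let $\zeta_l$ be its image in $Q_0\theta_l$. Write $c_l$ for the codimension of the closure of $\zeta_l$. As $\omega(z_l)=1$, Lemma \ref{eigen} gives $c_l\ge\beta(\zeta_l)+s$. The closure of $\zeta$ has dimension at most $(n+1)q_0-\sum_lc_l$. Since $Z$ is catenary, for every $i$ we get
\begin{equation}\label{cut}
\dim Z\le(n+1)q-\sum_lc_l+\dim\OO_{Z\cap X_i,\zeta}.
\end{equation}
We claim that the last term is at most $c_i+\beta(\zeta_i)$. Granting this, choose $i$ with $\beta(\zeta_i)$ minimal. Since $n\ge1$ and $\beta\ge0$, we obtain
\[ \dim Z\le(n+1)q+\beta(\zeta_i)-\sum_{l\ne i}\bigl(\beta(\zeta_l)+s\bigr)\le(n+1)q-ns. \]

To prove the claim, let $\delta$ generate $\Delta$ and let $m\in\Zp^\times$ be the Teichm\"uller lift of $\omega(\delta)$. Let $\mathcal C$ be the variety of unipotent $y\in H$ with $\delta y\delta^{-1}=y^m$. In a linear algebraic group, the elements of a given order prime to $p$ form finitely many classes under the identity component. Apply this to $N_G(\langle y\rangle)$ and use (F2). It follows that the pairs $(\delta,y)$ with $y\in\mathcal C$ lie in finitely many $H$-orbits, so $H_0$ has finitely many orbits on $\mathcal C$. Therefore
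\[ A=\{(y,z)\in\mathcal C\times H_0\theta_i: zyz^{-1}=y^{a_i}\} \]
has dimension at most $\dim H_0$. Put $A'=A\cap(Q\times Q_0\theta_i)$. By Lemmas \ref{sweep} and \ref{springer}(1), the components of $A'$ through $(1,\zeta_i)$ have dimension at most $q_0+\beta(\zeta_i)$. Hence $\dim\OO_{A',(1,\zeta_i)}\le c_i+\beta(\zeta_i)$.

At any point of $X_i$ the eigenvalues of $\rho(y_i)$ are $1$-units in a complete local domain of characteristic $p$, and the $a_i$-th power map permutes them. Such units form a torsion-free $\Zp$-module and $a_i$ has infinite order, so $\rho(y_i)$ is unipotent. Thus $(\rho(y_i),\rho(z_i))$ defines a morphism $(Z\cap X_i)_{\mathrm{red}}\to A'$. Its fibre through $\zeta$ lies in $Z\cap Y$, so the local ring of the fibre at $\zeta$ is Artinian. This proves the claim.

\subsection{The case $\zeta_p\in F$ and $n\ge2$}\label{ss_even}
We are in the situation of Lemma \ref{red2}. All lifts factor through the maximal pro-$p$ quotient $G_F(p)$, which we present as in Lemma \ref{labute}. Then $X$ is the completion at a point $o$ of the scheme of solutions of the relation in a product of $n+2$ cosets of $Q$. The coordinates of $o$ are powers of $\theta$. As $\theta^p=1$, each factor $w_{a_i}(y_i,z_i)$ of the relation is trivial at $o$.

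Fix independent weights $\alpha_1,\dots,\alpha_s$. Consider the variety of solutions all of whose coordinates have the eigenvalue $1$ on each $\nn_{\alpha_l}$, and let $Z$ be a component through $o$. It suffices to show that $\dim Z\le(n+1)q-ns$.

As $n\ge2$, the relation has at least two factors $w_{a_i}(y_i,z_i)$. Let $b_i$ be the generic value of $\beta(y_i)$ on $Z$, and choose $i\ne j$ with $b_i\le b_j$. Let $Y'$ be the closure of the projection of $Z$ to the $n$ coordinates other than $y_i,z_i$. Applying Lemma \ref{eigen} to each coordinate gives $\dim Y'\le nq-ns-b_j$. After a cyclic permutation of the relation, Lemma \ref{handle} gives
\[ \dim Z\le q+b_i+nq-ns-b_j\le(n+1)q-ns. \]

\subsection{The case $F=\mathbb Q_2$}
We take $Z$ as in Subsection \ref{ss_even}. The relation is $x^2w_5(y,z)=1$. Every homomorphism $\nu:G_F\to\mathbb Z_2$ satisfies $2\nu(x)+4\nu(y)=0$. As $\rhobar$ is unramified, $o=(1,\theta_y,\theta_z)$ with $\theta_y,\theta_z\in\{1,\theta\}$.

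Let $U$, $V$ and $W$ be the closures of the images of $Z$ under $x$, $x^{-2}$ and $(y,z)$. Let $b$ be the generic value of $\beta(y)$, and put
\[ c=q-\dim U,\qquad c'=2q-\dim W,\qquad \eta=\dim Z-2q. \]
We must show that $\eta\le-s$. This follows by adding the three inequalities
\begin{equation}\label{three}
\eta\le b-c,\qquad \eta\le2c-c'-s,\qquad \eta\le c'-b-c-2s.
\end{equation}

The first is Lemma \ref{handle}. The fibres of $Z\to W$ embed in those of $U\to V$, so
\begin{equation}\label{UVW}
\dim Z\le\dim W+\dim U-\dim V.
\end{equation}
By Lemma \ref{squares}, $\dim U-\dim V\le2c-s$. This gives the second inequality.

For the third we bound $\dim W-\dim V$ by looking at one fibre of $w_5:W\to V$. Let $H_1$ be the reduced identity component of the centraliser of $\theta_y$ in $H$. It is reductive, because $\theta_y$ normalises a Borel subgroup and a maximal torus in it \cite[II.1.17]{Sp}. It contains $\bA$, and $Q_1=Q\cap H_1$ is its parabolic subgroup attached to $\lambda$. Write $\beta_1$ for the function $\beta$ on $H_1\theta_z$.

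By Lemma \ref{eigen}, the projection of $W$ to $Q\theta_y$ has codimension at least $b+s$. So all components of the fibre of $W$ over $\theta_y$ have codimension at most $c'-b-s$ in $Q\theta_z$. This fibre meets the smooth subvariety $Q_1\theta_z$, since it contains $\theta_z$. The intersection has codimension at most $c'-b-s$ in $Q_1\theta_z$. Lemma \ref{eigen} for $H_1$ now gives a point $(\theta_y,\zeta)\in W$ with
\[ \zeta\in Q_1\theta_z,\qquad \beta_1(\zeta)\le c'-b-2s,\qquad w_5(\theta_y,\zeta)=\theta_y^4=1. \]

Let $A=\{w_5=1\}\subset H\theta_y\times H\theta_z$. On $A$ the element $y$ lies in finitely many classes and $z$ lies in a coset of $Z_H(y)$, so $\dim A\le\dim H$. Put $A'=A\cap(Q\theta_y\times Q\theta_z)$. The open cell of $H/Q$ is $\theta_y$-equivariantly isomorphic to the unipotent group opposite to $N$. So near the point $Q$ the fixed locus of $\theta_y$ in $H/Q$ coincides with $H_1/Q_1$. By Lemmas \ref{sweep} and \ref{springer}(1), $A'$ has dimension at most $q+\beta_1(\zeta)$ at $(\theta_y,\zeta)$.

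The fibre of $W\to V$ through this point lies in $A'$. Hence $\dim W-\dim V\le q+\beta_1(\zeta)$, and \eqref{UVW} gives $\eta\le\beta_1(\zeta)-c$. This is the third inequality of \eqref{three}, and the proof of Theorem \ref{main} is complete.\qed

\subsection{Passing to a smaller parabolic subgroup}
We work over $\OO$ again. The following use of a flag scheme is as in \cite{Ge} and \cite{Iy}.

\begin{cor}\label{cover}
Let $Z\subset\Spec R_P$ be closed and irreducible. Suppose that the representation at its geometric generic point takes values in a parabolic subgroup $P'\subset P$ and has $s$ independent resonant weights with respect to $P'$. If $Z$ lies in the special fibre then
\[ \dim Z\le(n+1)\dim P-n(\dim P/P'+s). \]
Otherwise the same bound holds for $\dim Z-1$.
\end{cor}
\begin{proof}
Replace $P'$ by a conjugate defined over $\OO$. Let $\mathcal Z\subset\Spec R_P\times P^0/P'^0$ be the closed subscheme of pairs $(\rho,h)$ such that $h^{-1}\rho h$ has values in $P'$. The hypothesis gives a point of $\mathcal Z$ whose closure $Z'$ is proper and surjective over $Z$. At a closed point, $Z'$ has dimension at least $\dim Z$. After enlarging $L$, the completed local ring of $\mathcal Z$ there is a power series ring in $\dim P/P'$ variables over a ring $R_{P'}$. On $Z'$ there are $s$ independent resonant weights, so Theorem \ref{main} for $P'$ gives the bound for the special fibre of $Z'$. Dividing by $\varpi$ lowers the dimension by at most one.
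\end{proof}

\section{Irreducible components}\label{sec_comp}

We first realise $R_P$ as a completion of a graded ring. The cocharacter $\lambda$ gives a positive grading on the coordinate ring of $N$.

\begin{lem}\label{graded}
There is a graded ring $\cA=R_M[u_1,\dots,u_a]/(f_1,\dots,f_b)$, with the $u_i$ and $f_j$ homogeneous of positive degree and $a-b=(n+1)\dim N$, which has the following properties.
\begin{enumerate}
\item Its $k$-points over the closed point of $\Spec R_M$ are the representations $G_F\to P(k)$ lifting $\rhobar_M$. The completions at these points are the corresponding rings $R_P$.
\item $\Hom_{R_M}(\cA_+/\cA_+^2,V)=Z^1(G_F,\nn\otimes V)$ for finite $R_M$-modules $V$.
\item Let $\yy\in\Spec R_M$ and $h=h^2(\nn_\yy)$. Over $(R_M)_\yy$, the ring $\cA$ has a homogeneous presentation with $(n+1)\dim N+h$ generators and $h$ relations whose linear parts vanish at $\yy$.
\end{enumerate}
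\end{lem}
\begin{proof}
Let $\gamma_1,\dots,\gamma_m$ generate $G_F$ topologically, and let $\rho_M$ be the universal lift of $\rhobar_M$. Let $(v_i)$ be the universal point of $N^m$ over $R_M/\mm^l$. The elements $v_i\rho_M(\gamma_i)$ generate a finite group, because the points of $N$ over a ring in which $p$ is nilpotent form a nilpotent group of finite exponent. Imposing the relations of $G_F$ gives a graded quotient of the coordinate ring of $N^m$. Let $\cA$ be the limit of these quotients over $l$, taken degree by degree. It is a quotient of the coordinate ring of $N^m$ over $R_M$, and (1) and (2) hold by construction.

The \emph{vertex} of $\Spec\cA$, that is, the homogeneous maximal ideal, corresponds to $\rhobar_M$. Obstruction theory for the smooth surjection $P\to M$, as in \cite[Proposition 4.3]{BIP}, presents the completion there over $R_M$ with $a=\dim Z^1(G_F,\nn_k)$ generators and $b=h^2(\nn_k)$ relations. By the graded Nakayama lemma, $\cA$ has a homogeneous presentation of the same size.

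By (2) and \eqref{euler}, the linear parts of the $f_j$ have rank $b-h$ at $\yy$. If $u_i$ occurs in $f_j$ with a unit coefficient, then by homogeneity it occurs in no other term of $f_j$, and we may eliminate both. This gives (3).
\end{proof}

Whenever we write $R_P^\chi=R_P\otimes_{R_M}R_M^\chi$, we assume that the fundamental group of the derived group of $M^0$ is \'etale.

\begin{cor}\label{ci}
The rings $R_P$ and $R_P^\chi$ are $\OO$-flat complete intersections of relative dimension $(n+1)\dim P$.
\end{cor}
\begin{proof}
By Theorem \ref{PQ} and Lemma \ref{graded}, each is the quotient by $b$ elements of an $\OO$-flat complete intersection of relative dimension $(n+1)\dim P+b$. By Theorem \ref{main} with $s=0$, these elements and $\varpi$ are part of a system of parameters. So they form a regular sequence.
\end{proof}

\begin{prop}\label{sing}
Let $\mathcal Y=\Spec R_M[1/p]$, or let $G=\GL_d$ and $\mathcal Y=\Spec R_M^\chi/\varpi$. Let $c\le2n$. If the singular locus of $\mathcal Y$ has codimension at least $c$, then so does the singular locus of $\mathcal Y\times_{\Spec R_M}\Spec\cA$.
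\end{prop}
\begin{proof}
Suppose that $\zz$ is a generic point of the singular locus, of height less than $c$. It is a homogeneous prime. Let $\yy$ be its image in $\mathcal Y$, and put $B=\OO_{\mathcal Y,\yy}$. If $h^2(\nn_\yy)=0$, then $\cA\otimes B$ is a polynomial ring over $B$ and $\dim B<c$, which is impossible. So $h^2(\nn_\yy)\ge1$.

Apply Corollary \ref{cover} in the completion of $\cA$ at the vertex. As $\zz$ has height less than $2n$, we learn two things. The representation $\rho_\yy$ normalises no proper parabolic subgroup of $M^0$ over $\overline{\kappa(\yy)}$, and all resonant weights are proportional to a single weight $\alpha$.

\emph{Step 1: $h^2(\nn_\yy)=1$.} If $G=\GL_d$, then $\rho_\yy$ is a family of absolutely irreducible representations $\rho_i$. Each summand $\Hom(\rho_j,\rho_i)$ of $\nn$ has $h^2\le1$, and their weights are pairwise independent. This proves the assertion for $\GL_d$.

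In characteristic zero the Zariski closure of the image of $\rho_\yy$ is reductive, so its representations are semisimple. Let $H_\alpha$ be the centraliser of $(\ker\alpha)^0$ in $G^0$, and let $C$ be the connected centraliser of $\rho_\yy$ in $H_\alpha$. Then $C$ is reductive. By the irreducibility of $\rho_\yy$, the torus $\bA$ is maximal in $C$.

Let $E$ be the $\varepsilon$-eigenspace of $\Lie H_\alpha$, so that $h^2(\nn_\yy)=\dim E\cap\nn$. The elements of $E$ are nilpotent, since $\varepsilon$ has infinite order. So the $H_\alpha$-orbit of some $v\in E$ meets $E$ in a dense set. Then $E\subset[\Lie H_\alpha,v]$, and semisimplicity gives $E=[\Lie C,v]$. Now $C$ acts on $E$ through the reductive group $C/(\ker\alpha)^0$ of rank one. If this is a torus, then $\dim E\le1$. Otherwise $\dim E\le3$ and the weights of $E$ are symmetric about zero. In both cases $\dim E\cap\nn\le1$.

By Lemma \ref{graded} we can now write
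\[ \cA\otimes B=B[u_1,\dots,u_a]/(f),\qquad f\equiv\sum_lt_lu_l \pmod{(u)^2},\qquad t_l\in\mm_B, \]
where $a=(n+1)\dim N+1$. In particular $\dim B\le c$.

\emph{Step 2: $B$ is regular.} If not, then $\yy$ is a generic point of the singular locus of $\mathcal Y$. Twist through $\lambda$ by the unramified character which sends Frobenius to $1+T$. This defines an automorphism of $R_M\br T$ which is the identity modulo $T$. It therefore preserves each irreducible component, and each component of the singular locus of the fibre in question. Hence the twist of $\nn_\yy$ still has $\varepsilon$ as a quotient. But the eigenvalues of a Frobenius element on the twist are transcendental over $\kappa(\yy)$, a contradiction.

\emph{Step 3: the $t_l$ span a subspace of dimension at least $n+1$ in $\mm_B/\mm_B^2$.} A continuous derivation $\partial:B\to\kappa(\yy)$ defines a self-extension $\nn_\partial$ of $\nn_\yy$. If $\partial$ kills all $t_l$, then $\dim Z^1(\nn_\partial)=2a$ by Lemma \ref{graded}(2), so $h^2(\nn_\partial)=2$ by \eqref{euler}. It therefore suffices to find an $(n+1)$-dimensional space of derivations whose non-zero elements have $h^2(\nn_\partial)=1$.

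In characteristic zero, take the cocycles $\psi\cdot d\lambda$ with $\psi\in\Hom(G_F,\Zp)\otimes\kappa(\yy)$. They deform the direct summand $\varepsilon$ of $\nn_\yy$ to a non-split self-extension.

For $\GL_d$, let $i,j$ be the pair with $\rho_i\cong\rho_j(1)$ which contributes to $h^2$, and put $d_i=\dim\rho_i$. The derivations of the $i$-th factor of $R_M^\chi/\varpi$ form a space of dimension at least $(n+1)d_i^2$. The coboundaries have dimension $d_i^2-1$. A complement has dimension at least $n+1$, and its non-zero elements give non-split self-extensions of $\rho_i$. Such an extension has only a one-dimensional space of maps to $\rho_j(1)$, as required.

\emph{Step 4.} The completion of $B[u]$ at $(\mm_B,u)$ is a power series ring over a field. By Step 3, the bilinear form attached to the quadratic part of $f$ has rank at least $2n+2$. So $2n+2$ partial derivatives of $f$ are part of a regular system of parameters. The singular locus of $f=0$ thus has codimension at least $2n+1$ at this point. The homogeneous prime $\zz$ is contained in $(\mm_B,u)$, and we have a contradiction.
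\end{proof}

\begin{cor}\label{normal}
The ring $R_P[1/p]$ is normal and $R_P$ is reduced. The rings $R_P^\chi$ are normal domains, and they are the irreducible components of $R_P$. The ring $R_P^\chi/\varpi$ is regular in codimension $n-1$.
\end{cor}
\begin{proof}
The ring $\cA$ is excellent, so regularity in a given codimension passes to its completions. By Theorem \ref{PQ} and Proposition \ref{sing} with $c=2$, the ring $R_P[1/p]$ is regular in codimension one. It is normal by Corollary \ref{ci} and Serre's criterion, and its subring $R_P$ is reduced.

Over the locus where $h^2(\nn)=0$, the ring $\cA$ is locally a polynomial ring over $R_M$. The complement has codimension at least $n$ in $\Spec R_P^\chi/\varpi$, by Theorem \ref{main} with $s=1$. Together with Theorem \ref{PQ} this gives the last assertion.

In particular $R_P^\chi$ is regular at the height one primes containing $\varpi$. Its generic fibre is a direct factor of $R_P[1/p]$. So the local ring $R_P^\chi$ is normal, and hence a domain. The spectra of these rings cover $\Spec R_P$, and their generic fibres are non-empty and disjoint.
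\end{proof}

\begin{examp}\label{counter}
(1) Let $F=\mathbb Q_2$, let $P$ be a Borel subgroup of $\mathrm{SL}_2$, and let $\rhobar$ be trivial. Then $R_M^\chi/\varpi=k\br{s_1,s_2}$, and $G_F$ acts on $\nn$ by the square of the universal character. The ring $R_P^\chi/\varpi$ is defined over $k\br{s_1,s_2}$ by one linear equation in $u_1,u_2,u_3$. Its coefficients are the Fox derivatives of the relation evaluated at this square, so they lie in $(s_1,s_2)^2$. The ring is therefore singular along the divisor $s_1=s_2=0$, and is not normal.

(2) Consider the group $\mathbb G_a^m\rtimes\mathbb G_m$ with the scaling action, and $\rhobar=\omega$. The lifts modulo $\varpi$ with constant projection to $\mathbb G_m$ form a space of dimension $m(n+2)$. This exceeds the expected dimension $(n+1)(m+1)$ once $m>n+1$.
\end{examp}

\section{Factoriality}\label{sec_GL}

In this section $\rhobar:G_F\to\GL_d(k)$ and $\overline X=\Spec\Rsq/\varpi$. The scheme $\Spec\Rchi/\varpi$ has the same underlying space. It equals $\overline X$ if $\zeta_p\notin F$, and otherwise it is cut out by one equation.

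\begin{lem}\label{crit}
Let $\xx\in\Spec\Rchi$. If $h^2(\ad^0\rho_\xx)=0$, then $\Rchi$ and its fibre over $\Spec\OO$ are regular at $\xx$. If $\xx\in\overline X$ and a non-scalar matrix defines a map $\rho_\xx\to\rho_\xx(1)$, then $\Rchi/\varpi$ is singular at $\xx$.
\end{lem}
\begin{proof}
We use \eqref{euler} and the Jacobian criterion. In the first case the derivations form a space of dimension at most $\dim Z^1(\ad^0\rho_\xx)+n+1=(n+1)d^2$. In the second case $h^2(\ad\rho_\xx)\ge1$, and $h^2(\ad\rho_\xx)\ge2$ if $\zeta_p\in F$. So the dimension exceeds $(n+1)d^2$.
\end{proof}

\begin{lem}\label{subgroup}
Let $J\subset\GL_{d,k}$ be a smooth closed subgroup. Let $Z\subset\overline X$ be closed and irreducible of positive dimension, and suppose that the representation at its geometric generic point is conjugate into $J$. Then every dense open subset of $Z$ contains a point $\xx$ such that $\rho_\xx$ is conjugate to some $\rho':G_F\to J(\kappa)$, with $\kappa$ a local field, and
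\[ \dim Z\le d^2-\dim J+\dim S_{\rho'}. \]
Here $S_{\rho'}$ pro-represents the $J$-valued lifts of $\rho'$ to Artinian $\kappa$-algebras.
\end{lem}
\begin{proof}
Let $\mathcal Z\subset\overline X\times\GL_d/J$ be the closed subscheme of pairs $(\rho,gJ)$ such that $g^{-1}\rho g$ has values in $J$. Let $Z'\subset\mathcal Z$ be an irreducible closed subset dominating $Z$. Remove the closed point from the given open subset, and choose a closed point $\xx'$ of its preimage in $Z'$. By \cite[Lemmas 3.17, 3.18]{BIP} its residue field $\kappa$ is a local field. The dimension formula gives $\dim\OO_{Z',\xx'}\ge\dim Z-1$.

By \cite[Lemma 3.35, Proposition 3.41]{BIP}, the ring $\widehat\OO_{\mathcal Z,\xx'}\br T$ pro-represents the lifts of the pair $\xx'$ to Artinian $\kappa$-algebras. After enlarging $\kappa$, this is a power series ring over $S_{\rho'}$ in $d^2-\dim J$ variables.
\end{proof}

\begin{thm}\label{codim}
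Let $d\ge2$. The locus where $h^2(\ad^0\rho)\ne0$ has codimension at least $2(d-1)n$ in $\Spec\Rchi$ and in $\Spec\Rchi/\varpi$. Hence so do the singular loci. If $\zeta_p\in F$, then for some $\rhobar$ the singular locus of $\Rchi/\varpi$ has exactly this codimension.
\end{thm}
\begin{proof}
The locus is closed, so it suffices to treat the special fibre. Let $Z$ be a component, which we may assume has positive dimension, and let $\rho$ be the representation at its geometric generic point. The dual of $\ad^0\rho$ is $\ad\rho$ modulo scalars. So there is a non-scalar matrix $\xi$ such that $\rho(\gamma)\xi\rho(\gamma)^{-1}-\omega(\gamma)^{-1}\xi$ is scalar for all $\gamma\in G_F$.

\emph{Case 1: $\xi$ has at least two eigenvalues.} Then $\rho$ permutes the generalised eigenspaces. So it is conjugate into the normaliser $J$ of a proper Levi subgroup, and we apply Lemma \ref{subgroup}. Suppose that $\rho'$ permutes $e$ blocks of size $b$ transitively. The stabiliser of a block is $G_{F'}$ with $[F':F]=e$. The framed deformation ring over $\kappa$ of its action on that block has dimension $(ne+1)b^2$, by \cite[Corollary 3.44]{BIP}. By Shapiro's lemma, as in the proof of Lemma \ref{red2}, these $e$ blocks contribute at most $(ne+1)b^2+(e-1)b^2=(n+1)eb^2$ to $\dim S_{\rho'}$. Hence $\dim S_{\rho'}\le(n+1)\dim J$, and
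\[ \codim Z\ge n(d^2-\dim J)\ge2(d-1)n. \]

\emph{Case 2: $\xi$ has one eigenvalue.} We may take $\xi$ nilpotent, and then it is a homomorphism $\rho\to\rho(1)$. Let $\xi^j$ be its last non-zero power, of rank $a\le d/2$. The representation $\rho$ preserves the flag $\operatorname{im}\xi^j\subset\ker\xi^j$, whose stabiliser $P'$ has codimension $a(2d-3a)$. The line spanned by $\xi^j$ gives a resonant weight. By Corollary \ref{cover},
\[ \codim Z\ge n\bigl(a(2d-3a)+1\bigr)=n\bigl(2d-2+(a-1)(2d-3a-3)\bigr). \]
This is at least $2(d-1)n$ unless $d=4$ and $a=2$.

In the remaining case $\xi^2=0$, and the two graded pieces of the flag are twists of each other. If $\rho$ has a stable line, then it preserves a complete flag, and Corollary \ref{cover} gives $\codim Z\ge6n$. Otherwise we apply Lemma \ref{subgroup} to $J=\{g:g\xi_0g^{-1}\in\Fp^\times\xi_0\}$, where $\xi_0$ is the Jordan form of $\xi$. We choose $\xx$ in the open set where there is no stable line. The group $J$ has dimension $8$, and $\Lie J$ is an extension of two modules $\Hom(\sigma,\sigma')$ with $\sigma,\sigma'$ absolutely irreducible. So $\dim S_{\rho'}\le\dim Z^1(\Lie J)\le8(n+1)+2$, and $\codim Z\ge8n-2\ge6n$.

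The bound on the singular loci follows from Lemma \ref{crit}. For the last assertion, let $\rhobar=1\oplus\overline\sigma$ with $\overline\sigma$ absolutely irreducible and non-trivial. The lifts which decompose in the same way form a closed subscheme of $\overline X$ of dimension $(n+1)(1+(d-1)^2)+2(d-1)$. This has codimension $2(d-1)n$, and it lies in the singular locus by Lemma \ref{crit}.
\end{proof}

We now use Grothendieck's theorem that a local complete intersection which is regular in codimension $3$ is factorial \cite{CL}.

\begin{cor}\label{parGL}
If $P$ is a parabolic subgroup of $\GL_d$, then $R_P^\chi$ and $R_P^\chi/\varpi$ are regular in codimension $2n-1$. They are normal, and they are factorial if $F\ne\Qp$.
\end{cor}
\begin{proof}
The ring $R_M^\chi$ is a completed tensor product of rings of the form $\Rchi$. The factors with $d=1$ are formally smooth. By Theorem \ref{codim} and the Jacobian criterion, both fibres of $R_M^\chi$ are singular only in codimension at least $2n$. Apply Proposition \ref{sing} with $c=2n$, and Corollary \ref{ci}.
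\end{proof}

\begin{thm}\label{ufd}
Suppose that $d=2$, $F=\Qp$ and a non-scalar matrix defines a map $\rhobar\to\rhobar(1)$. Then neither $\Rchi$ nor $\Rchi/\varpi$ is factorial. In all other cases both rings are factorial.
\end{thm}
\begin{proof}
For $d=1$ the rings are regular. If $d\ge2$ and $(d,n)\ne(2,1)$, they are factorial by Theorem \ref{codim}. So let $d=2$ and $F=\Qp$. If $\rhobar$ is absolutely irreducible, the theorem is \cite[Corollary 4.25]{BIP} together with its proof: both rings fail to be factorial exactly when $p=3$ and $\rhobar\cong\rhobar(1)$.

Let $\rhobar$ be reducible, and suppose first that there is no non-scalar map $\rhobar\to\rhobar(1)$. If $p>2$ then $h^2(\ad\rhobar)=0$. If $p=2$ then $\rhobar$ is a non-split extension of distinct characters, and $h^2(\ad^0\rhobar)=0$ by \cite[Lemma 4.12]{BIP}. In both cases the rings are regular.

Now suppose that there is such a map. We will find a singular point $\xx$ of $\Rchi/\varpi$ and an ideal $I\subset(\Rchi)_\xx$ of height one whose quotient is $\OO$-flat with regular special fibre. Then $I$ and its image modulo $\varpi$ are primes of height one. If either were principal, $\Rchi/\varpi$ would be regular at $\xx$. So neither ring is factorial.

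\emph{Case 1: $\rhobar$ has two distinct characters as its factors.} If $p=2$, then $\rhobar$ is split, and we let $\xx$ be the closed point. If $p>2$, then after twisting $\rhobar=\bigl(\begin{smallmatrix}1&*\\0&\omega\end{smallmatrix}\bigr)$. We then choose $\xx$ such that $\rho_\xx$ is a non-split extension of this form, over $k$ or over $k(\!(t)\!)$. The point $\xx$ is singular by Lemma \ref{crit}.

Let $P$ be the upper triangular Borel subgroup. Conjugating the universal $P$-valued lift by $\bigl(\begin{smallmatrix}1&0\\u&1\end{smallmatrix}\bigr)$ gives a map $\Rchi\to R_P^{(\chi,1)}\br u$. It is surjective, because $G_F$ has no invariants on $\ad\rhobar/\Lie P$. The target is $\OO$-flat of relative dimension $7$, while $\Rchi$ has relative dimension $8$. Its special fibre is regular at $\xx$. Indeed, for $p=2$ we have $h^2(\nn_\xx)=0$. For $p>2$ we have $h^2(\Lie P)=0$ at $\xx$, since cup product with the non-zero extension class maps $H^1(\Lie M)$ onto $H^2(\nn)$. We let $I$ be the localised kernel.

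\emph{Case 2: $p=2$ and the two factors are equal.} After twisting, $\rhobar$ is upper unipotent, and its lifts are the solutions of $x^2w_5(y,z)=1$. The torsion subgroup of the abelianisation of $G_F(2)$ is generated by $xy^2$. So $\Rchi$ is defined by $\det(xy^2)=\chi(-1)$. Let $\xx$ be the generic point of the locus of upper unipotent triples in $\overline X$. It is singular by Lemma \ref{crit}, and $x$ and $y$ are non-scalar there.

Impose on $\GL_2^3$ the equations $\tr x=\tr y=0$ and $\det(xy^2)=\chi(-1)$. If $\chi(-1)=-1$, require also that $z$ lies in the span of $1$ and $y$. If $\chi(-1)=1$, require instead that $\tr z=\tr yz=0$. Where $x$ and $y$ are non-scalar, these conditions define a smooth $\OO$-scheme of relative dimension $7$. On it $x^2=-\det x$, $y^4=(\det y)^2$ and $yz=-\chi(-1)zy$, so $x^2w_5(y,z)=1$. Its ideal at $\xx$ is the required $I$.
\end{proof}

\appendix
\section{Presentations of Demushkin groups}\label{app}

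If $\zeta_p\in F$, then $G_F(p)$ is a Demushkin group of rank $n+2$ \cite[7.5.11]{NSW}. We recall two results of Labute \cite{La}. A Demushkin group has a unique character $\psi$ with values in $\Zp^\times$ such that crossed homomorphisms to $\Zp(\psi)$ can be prescribed freely on a minimal generating set. The group is determined up to isomorphism by its rank and the image of $\psi$. For $G_F(p)$, Kummer theory gives $\psi=\varepsilon$.

\begin{lem}\label{labute}
Let $\zeta_p\in F$ and $g=\lfloor n/2\rfloor+1$. Then $G_F(p)$ has a presentation with $n+2$ generators and one relation, namely
\[ \prod_{i=1}^gw_{a_i}(y_i,z_i)\quad(n\text{ even}),\qquad x^2\prod_{i=1}^gw_5(y_i,z_i)\quad(n\text{ odd}). \]
Here the $a_i\ge2$ are integers congruent to $1$ modulo $p$.
\end{lem}
\begin{proof}
If $n$ is odd then $p=2$. Each relation gives a non-degenerate cup product, so it defines a Demushkin group. Its character is given by $\psi(x)=-1$, $\psi(y_i)=1$ and $\psi(z_i)=a_i$, with $a_i=5$ in the odd case. Indeed, every crossed homomorphism for this character kills each factor of the relation.

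If $n$ is odd, the image of $\varepsilon$ is $\mathbb Z_2^\times$, which is generated by $-1$ and $5$. If $n$ is even, then $g\ge2$. The image of $\varepsilon$ is an open subgroup of $1+p\Zp$ with at most two generators, so we can choose integers $a_i\ge2$ which generate it.
\end{proof}

Now let $\zeta_p\notin F$, so that $p$ is odd. Put $E=F(\zeta_p)$ and $D=G_E(p)$. The Galois group over $F$ of the maximal pro-$p$ extension of $E$ is $D\rtimes\Delta$. We identify characters $\psi:\Delta\to\Fp^\times$ with their Teichm\"uller lifts. An element $b$ has \emph{eigencharacter} $\psi$ if $\delta(b)=b^{\psi(\delta)}$ for all $\delta\in\Delta$. Since $|\Delta|$ is prime to $p$, such elements lift along equivariant surjections of pro-$p$ groups.

The next lemma uses the approximation method of Demushkin and Labute. For its equivariant form compare \cite[Section 2]{Bo}.

\begin{lem}\label{operators}
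The group $D$ has a minimal generating set consisting of invariant elements $z_1,\dots,z_{n+1}$, elements $y_1,\dots,y_{n+1}$ with eigencharacter $\omega$, and $n$ elements $t_l$ for each remaining eigencharacter, with the following property. For every $i$, the quotient of $D$ by all $t_l$ and all $y_l$ with $l\ne i$ is
\[ \langle z_1,\dots,z_{n+1},y_i\mid z_iy_iz_i^{-1}=y_i^{a_i}\rangle, \]
where $a_i\in1+p\Zp$ and $a_i\ne1$.
\end{lem}
\begin{proof}
The Frattini quotient of $D$ is $E^\times/p\cong\Fp[\Delta]^n\oplus\Fp\oplus\mu_p$. This gives generators with the stated eigencharacters. We choose each $z_i$ so that $\varepsilon(z_i)$ generates $\varepsilon(D)\cong\Zp$; this condition depends only on the class of $z_i$ in the Frattini quotient. As $H^2(D,\Fp)$ is dual to $\mu_p$, we may choose the relation with eigencharacter $\omega$.

Let $\cF$ be the free pro-$p$ group on the $y_i$ and $z_i$, and let $r\in\cF$ be the relation with all $t_l$ set equal to $1$. Let $\cF_j$ be the Zassenhaus filtration, with graded pieces $\gr_j$. The cup product is perfect and equivariant, so we can choose the $y_i$ such that $r$ has class $\sum_i[y_i,z_i]$ in $\gr_2$. For $a\in(1+p\Zp)^{n+1}$, let $\mathcal R_a$ be the closed normal subgroup generated by the $w_{a_i}(y_i,z_i)$. It is stable under $\Delta$.

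We construct $a$ and an equivariant automorphism $\phi$ of $\cF$, trivial on $\gr_1$, such that $\phi(r)\in\mathcal R_a$. Suppose that $\phi(r)\in\mathcal R_a\cF_{j+1}$, which holds for $j=2$ with $\phi$ the identity. Modulo $\cF_{j+2}$, write $\phi(r)=uh$, where $u$ is a product of conjugates of the $w_{a_i}(y_i,z_i)^{\pm1}$ and $h\in\gr_{j+1}$. Since $\phi(r)$ has eigencharacter $\omega$, we may take $h$ in the $\omega$-eigenspace. Looking at $\gr_2$, we see that each word occurs in $u$ with exponent sum $1$ modulo $p$.

The restricted Lie algebra $\gr\cF$ is generated by the $y_i$ and $z_i$, and the $p$-power powers of the $z_i$ are invariant. Hence
\[ h=\sum_i\bigl([v_i,z_i]+[y_i,v_i']+c_iy_i^{j+1}\bigr). \]
Here $v_i,v_i'\in\gr_j$ have eigencharacters $\omega$ and $1$, and the integers $c_i$ are zero unless $j+1$ is a power of $p$. Replace $\phi(y_i)$ and $\phi(z_i)$ by lifts of $\phi(y_i)v_i^{-1}$ and $\phi(z_i)v_i'^{-1}$ with the same eigencharacters, and replace $a_i$ by $a_i+c_i(j+1)$. Then $\phi(r)\in\mathcal R_a\cF_{j+2}$. This process converges. After changing generators by the limit of the $\phi$, we have $r\in\mathcal R_a$.

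Now kill the $y_l$ with $l\ne i$. Then $r$ lies in the closed normal subgroup generated by $w_{a_i}(y_i,z_i)$, and it has the same non-zero class in $\gr_2$ as this word. So $r$ generates the same normal subgroup, which gives the presentation.

Finally, take a crossed homomorphism $D\to\Zp(1)$ which is $1$ on $y_i$ and $0$ on the other generators. It factors through the quotient just described. Evaluating it on the relation gives $a_i=\varepsilon(z_i)\ne1$.
\end{proof}

\end{document}
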